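\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bS}{\mathbf S}
\title[Stokes waves with constant vorticity on the critical curve]{Modulational stability of finite-depth Stokes waves with constant vorticity on the critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The known criteria for the Benjamin--Feir instability of small gravity waves with constant vorticity in finite depth give no information on a critical curve in the depth--vorticity plane. We compute the next term of the spectral discriminant and prove that it changes sign exactly once along this curve. Critical waves are modulationally unstable if the dimensionless vorticity $X$ is below a threshold $X_\dagger\in(16,18)$, and modulationally stable if it is above. This classifies small waves for all depths and vorticities, apart from one pair of values. The proof expresses the long-wave spectrum through the Hessian of the averaged Hamiltonian.
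\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns small periodic gravity waves in a two-dimensional fluid with constant vorticity $\gamma$ over a flat bed. The fluid occupies $0<y<\eta(t,x)$ and has velocity $(\psi_y,-\psi_x)$, where
\[
-\psi_{xx}-\psi_{yy}=\gamma,\qquad \psi|_{y=0}=0,\qquad (\psi_y-\eta_x\psi_x)|_{y=\eta}=u .
\]
The surface unknowns $U=(\eta,u)$ evolve by
\begin{equation}\label{ww}
\eta_t+\p_x\big(\psi|_{y=\eta}\big)=0,\qquad
u_t+\p_x\Big(g\eta+\big(u\psi_y-\tfrac12|\nabla\psi|^2\big)\big|_{y=\eta}\Big)=0 .
\end{equation}
Let $\ang{\cdot}$ denote the mean over a period. For $k,h>0$ there is a branch of even waves traveling to the right, with wavelength $2\pi/k$, mean depth $\ang\eta=h$ and $\ang u=0$. We parametrize it by $\vep=2\ang{\eta\cos kx}$. As $\vep\to0$, the speed $c$ tends to the positive root $c_0$ of
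\[
Kc_0^2=g+\gamma c_0,\qquad K=k\coth kh .
\]
The dimensionless depth and vorticity are $\kappa=kh>0$ and $X=-\gamma/(Kc_0)>-1$, as in \cite{TKM,FS}. We take units in which $c_0=K=1$, and set
\[
r=1+X,\quad E=1+r,\quad \tau=\tanh^2\kappa,\quad \rho=1-\tau,\quad s=\rho/\tau,\quad j=1/h,\quad\theta=\rho h .
\]
In these units $g=r$, $\gamma=1-r$, $k^2=\tau$ and $h=\kappa\coth\kappa$. Note that $j,\theta\in(0,1)$.

We linearize \eqref{ww} in the frame of the wave and denote by $L^\vep_\xi$ the Bloch operator acting on perturbations $\exp(\ii k\xi x)V(kx)$, with $V$ of period $2\pi$. For small $\xi\ne0$ it is conjugate to the operator written in terms of the surface potential $\varphi$, because $u=\varphi_x-\gamma(\eta-h)$.

\subsection{Main results}
The first index is
\begin{equation}\label{N}
\cN=n-j-\frac{Y^2}{Z},\qquad Y=1-2\rho-r^2-rj,\qquad Z=\theta(\tau-r^2)+2\tau r+(2-j)r^2>0,
\end{equation}
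where
\begin{equation}\label{n}
n=n_0+sn_1-\rho n_2,\qquad n_0=\frac{E^2}2-3+\frac4E,\quad n_1=\frac{(r^2+r+1)^2}{2E^2},\quad n_2=\frac{2r+7}{2E^2}.
\end{equation}
It is a negative multiple of the index $\mathcal C_*$ of Fan and Sun \cite{FS}. We call $\{\cN=0\}$ the \emph{critical curve}. The second index is
\begin{equation}\label{D}
\cD=w+am-\frac{r^2}{E^3}m^2+\rho z\Big(b-\frac{\tau z}E\Big).
\end{equation}
Here $w$ is the rational function of $(r,\tau)$ given in \eqref{w}, and
\begin{equation}\label{aux}
\begin{gathered}
a=2n+\frac{r(1-r)}E\p_rn,\qquad b=n+2\tau\p_\tau n,\qquad t=\frac YZ,\qquad q=j+\frac t2(Y-rj),\\
d=Et,\qquad \ell=qd,\qquad z=d+h\ell,\qquad m=\ell-\rho z .
\end{gathered}
\end{equation}
Finally, let $\delta=r^2(1-\theta)^2/E^3+\tau h\theta/E>0$.

\begin{theorem}\label{main}
Let $\kappa>0$ and $X>-1$. There are $\vep_0,\xi_0>0$ and a disc about the origin in which, for $|\vep|\le\vep_0$ and $|\xi|\le\xi_0$, the spectrum of $L^\vep_\xi$ consists of two purely imaginary eigenvalues and the pair
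\[
\lambda^\pm=\ii k\xi\Big(c_*\pm\tfrac12\sqrt\Delta\Big).
\]
The functions $c_*,\Delta$ are real and analytic in $(\vep^2,\xi^2,\kappa,X)$. Locally uniformly in $(\kappa,X)$,
\begin{equation}\label{Delta}
\Delta=4\delta^2\xi^2-2\delta E\cN\vep^2-\delta E^2\cD\vep^4+O\big(\xi^4+\xi^2\vep^2+|\cN|\vep^4+\vep^6\big).
\end{equation}
Moreover, there is an absolute constant $X_\dagger\in(16,18)$ such that, for fixed $(\kappa,X)$ and all sufficiently small $\vep\neq0$, the following alternatives hold.
\begin{itemize}
\item If $\cN<0$, or if $\cN=0$ and $X>X_\dagger$, the four eigenvalues are purely imaginary for all $|\xi|\le\xi_0$.
\item If $\cN>0$, or if $\cN=0$ and $X<X_\dagger$, there is $\xi_*(\vep)\in(0,\xi_0)$ such that $\operatorname{Re}\lambda^\pm\ne0$ exactly when $0<|\xi|<\xi_*(\vep)$. In the case $\cN=0$,
\[
\xi_*(\vep)=\tfrac12E\sqrt{\cD/\delta}\;\vep^2+O(\vep^4),\qquad
\max_\xi|\operatorname{Re}\lambda^\pm|=\tfrac18kE^2\cD\,\vep^4+O(\vep^6).
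\]
\end{itemize}
Exactly one pair $(\kappa,X)$ satisfies $\cN=0$ and $X=X_\dagger$.
\end{theorem}

The alternatives on the critical curve come from the following global statement.

\begin{prop}\label{sign}
The indices $\cN$ and $\cD$ have exactly one common zero $(\kappa_\dagger,X_\dagger)$, and $16<X_\dagger<18$. Everywhere else on the critical curve, $X\ne X_\dagger$ and $\cD$ has the sign of $X_\dagger-X$.
\end{prop}

For orientation, here are approximate values on the critical curve. They are not used in the proof.
\[
\begin{array}{c|ccccccc}
X&-0.620&-0.525&0&1.33&4.08&10.1&17.1\\
\kappa&2&1.5&1.363&1.5&2&3&4.1\\ \hline
\cD&0.18&0.04&1.40&19.6&216&1990&0
\end{array}
\]

\begin{rmk}
By \eqref{Delta}, the stability boundary at amplitude $\vep$ is $\cN=-\frac12E\cD\vep^2+O(\vep^4)$. Increasing the amplitude therefore enlarges the unstable region where $X<X_\dagger$ and shrinks it where $X>X_\dagger$. At this order it matters that $(\kappa,X)$ is computed from the true wavelength and mean depth. For families in which these vary by $O(\vep^2)$, such as those of \cite{FS,CN}, one applies \eqref{Delta} with the varying parameters.
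\end{rmk}

\begin{rmk}
We do not decide the single case $(\kappa_\dagger,X_\dagger)$. There $\Delta|_{\xi=0}=O(\vep^6)$, and at least one more order is needed.
\end{rmk}

\subsection{Background on the Benjamin--Feir transition}
Irrotational Stokes waves become modulationally unstable at $\kappa\approx1.363$. This threshold appears in Whitham's modulation theory \cite{Wh}. Instability above it was proved by Bridges and Mielke \cite{BM}, and the spectrum near the origin was described by Berti, Maspero and Ventura \cite{BMV1}. At the threshold, formal higher-order envelope equations gave conflicting predictions \cite{Jo,KM,Sl}. Instability there is the main result of \cite{BMV2}.

For constant vorticity, the first index was obtained formally by Thomas, Kharif and Manna \cite{TKM}. Rigorous finite-depth criteria are due to Fan and Sun \cite{FS}, Hsiao, Hur and Yang \cite{HHY}, and Chen and Nguyen \cite{CN}. Infinite depth is treated in \cite{CN0,HHY0}. Chen and Nguyen \cite{CN} also determine the global shape of the critical curve, and we use their description. These finite-depth modulational criteria all require $\cN\ne0$, and the cases $\cN\neq0$ of Theorem \ref{main} are due to these authors. To our knowledge, the only point of the critical curve treated before is $X=0$, and no stable critical wave was known.

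At $X=0$ our sign agrees with \cite{BMV2}, but the constant does not. In their normalization our coefficient is about $2.1$, while the arXiv version of \cite{BMV2} reports $5.66$. We have not located the source of this difference, and we do not use \cite{BMV2}. Two independent checks of our wave expansion are recorded in Appendix \ref{app}.

\subsection{Main contributions and strategy of proof}
There are two steps. First, we obtain the closed formula \eqref{D} without expanding any eigenvector. In the unknowns $(\eta,u)$, the Hamiltonian structure of Wahl\'en \cite{Wa} is regular at $\xi=0$. We show that the slopes of the four eigenvalues at $\xi=0$ are the characteristic speeds of Whitham's system. This link, and the use of wave action as a coordinate, follow the work of Benzoni-Gavage, Noble, Mietka and Rodrigues on local Hamiltonian equations \cite{BNR,BMR}. Only the speed of the wave then has to be expanded.

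Second, we determine the sign of $\cD$ on the whole unbounded critical curve. Convexity in $\rho$ reduces most of this task to inequalities in the single variable $r$.

\section{Spectral preliminaries}
\subsection{Hamiltonian form and traveling waves}
Let $\bU=(\eta,u,\psi)$ with $\psi|_{y=0}=0$, and define
\[
\cH=\Big\langle u\,\psi|_{y=\eta}+\frac g2\eta^2-\int_0^\eta\Big(\frac12|\nabla\psi|^2-\gamma\psi\Big)dy\Big\rangle,\qquad
B=\begin{pmatrix}0&1\\1&-\gamma\end{pmatrix},\qquad \cP=\tfrac12\ang{U,B^{-1}U}.
\]
All pairings are bilinear. The equation $\delta_\psi\cH=0$ is the elliptic problem for $\psi$. When it holds, $\cH$ is the mean energy and \eqref{ww} reads $U_t=-\p_xB\,\delta_U\cH$.

We flatten the domain by $y\mapsto y/\eta$ and rescale $x$ to period $2\pi$, so that $\p_x$ becomes $k\p_x$. Traveling waves solve
\begin{equation}\label{prof}
\delta_\psi\cH=0,\qquad \delta_U\cH=cB^{-1}U+R,\qquad R\in\mathbb R^2 .
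\end{equation}
Let $\mathcal X^\sigma=H^{\sigma+1}(\mathbb T)\times H^\sigma(\mathbb T)$ with $\sigma$ large. After elimination of $\psi$, \eqref{prof} is an analytic equation on $\mathcal X^\sigma$. We prescribe the mean $\bar U=(h,\bar u)$, so that the zero mode of \eqref{prof} determines $R$. Changing $\bar u$ is a Galilean transformation.

At a flat state with $\bar u=0$, the linearization is elliptic. It is singular on the mode $l\ge1$ exactly when $c^2lk\coth(lkh)=g+\gamma c$. For $c=c_0$ this happens only for $l=1$, and the root is simple. The Crandall--Rabinowitz theorem gives even waves depending analytically on $(k,\vep,\bar U)$ and on $(g,\gamma)$. For small $\vep\ne0$ we have two further properties.
\begin{itemize}
\item Every even solution of \eqref{prof} linearized in $(\bU,k,c,R)$ is tangent to this family.
\item The odd kernel of the linearization in $\bU$ is spanned by $\bU'=\p_x\bU$, since it is one-dimensional at $\vep=0$.
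\end{itemize}

The change $\vep\mapsto-\vep$ is a shift by half a period. Since $u-\bar u=g\vep\cos x+O(\vep^2)$, the wave momentum is
\begin{equation}\label{P}
P:=\tfrac12\ang{U-\bar U,B^{-1}(U-\bar U)}=\tfrac14E\vep^2+O(\vep^4).
\end{equation}
We may thus replace $\vep^2$ by the wave action $A=P/k$.

\subsection{The four eigenvalues}
Put $\mu=k\xi$. Let $\cA_\mu$ be the Hessian of $\cH-c\cP$ at the wave, with $k\p_x$ replaced by $k\p_x+\ii\mu$. The density of $\cH$ contains only first derivatives, so
\[
\cA_\mu=\cA_0+\ii\mu\cA_1+(\ii\mu)^2\cA_2,
\]
with $\cA_0,\cA_2$ symmetric and $\cA_1$ antisymmetric. We have
\[
L^\vep_\xi V=-(k\p_x+\ii\mu)B(\cA_\mu\mathbf V)_U,
\]
where $\mathbf V$ is the extension of $V$ with $(\cA_\mu\mathbf V)_\psi=0$.

The Eulerian perturbation of $\psi$ is harmonic, vanishes on the bed, and has Neumann data in $H^\sigma$. Hence $L^\vep_\xi:\mathcal X^\sigma\to\mathcal X^{\sigma-1}$ is analytic in all parameters. The estimate
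\begin{equation}\label{ell}
\|V\|_{\mathcal X^\sigma}\le C\big(\|L^\vep_\xi V\|_{\mathcal X^{\sigma-1}}+\|V\|_{\mathcal X^{\sigma-1}}\big)
\end{equation}
follows from the symbol at $\vep=\xi=0$, and persists for small $\vep,\xi$.

Write $\Omega(k)=kc_0(k)$ for the linear frequency. Its derivative is $\nu=(r+\theta)/E$.

\begin{lemma}\label{four}
The eigenvalues of $L^\vep_\xi$ near $0$ are $\ii k\xi(c-\Lambda)$, where $\Lambda$ runs over the roots of two real monic quadratics $Q_1,Q_2$. Their coefficients are analytic in $(\vep^2,\xi^2,\kappa,X)$. The roots of $Q_2$ are real. At $\vep=0$ the roots of $Q_1$ are $\pm(\Omega(k\pm\mu)-\Omega(k))/\mu$.
\end{lemma}

\begin{proof}
Zero is an eigenvalue of $L^0_0$ of multiplicity four: two from the mode $0$ and one from each of the modes $\pm1$. By analytic perturbation theory \cite{Ka}, the nearby spectrum is that of an analytic $4\times4$ matrix. Let $e_l(\xi)$ be the elementary symmetric functions of its eigenvalues.

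Take $\vep\neq0$. Differentiating \eqref{prof} shows that $L^\vep_0U'=0$, and that $L_0^\vep$ maps $\p_\vep U$, $\p_hU$ and $\p_{\bar u}U$ to multiples of $U'$. These four vectors are independent. So the matrix has rank at most one at $\xi=0$, and $e_l=O(\xi^{l-1})$.

Reflection in $x$ and complex conjugation give $e_l(-\xi)=(-1)^le_l(\xi)=\overline{e_l(\xi)}$. Hence $e_l/(\ii\xi)^l$ is analytic, real and even in $\xi$. This extends to $\vep=0$ by continuity. The numbers $\Lambda$ are therefore the roots of a real monic quartic with analytic coefficients.

At $\vep=\xi=0$, its roots are $\nu$ (twice) and the two distinct real roots of $\Lambda^2=h(g+\gamma\Lambda)$. The latter differ from $\nu$, because
\begin{equation}\label{det}
h(g+\gamma\nu)-\nu^2=hZ/E^2>0 .
\end{equation}
The quartic thus factors analytically, and its simple real roots remain real. The last assertion is read off from the modes $\pm1$.
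\end{proof}

We define $\Delta$ to be the discriminant of $Q_1$.

\section{Reduction to the averaged Hamiltonian}
Let $H(k,A,\bar U)$ be the value of $\cH$ on the wave. The value of $\cP$ is $kA+\frac12\bar U\cdot B^{-1}\bar U$. By \eqref{prof},
\begin{equation}\label{dH}
H_A=kc,\qquad H_{\bar U}=cB^{-1}\bar U+R,\qquad H_k=\p_k\cH+cA .
\end{equation}

\begin{prop}\label{whit}
Let $\vep\ne0$ be small and let $\Lambda$ be a root of $Q_1Q_2$ at $\xi=0$. Then the Hessian of $H-\Lambda\cP$ with respect to $(k,A,\bar U)$ is singular.
\end{prop}

\begin{proof}
The density of $\cH$ depends on $k$ only through $k\bU'$. The chain rule gives
\begin{equation}\label{dk}
\p_k\delta\cH=\cA_1\bU',\qquad \p_k^2\cH=-\ang{\bU',\cA_2\bU'} .
\end{equation}

Choose eigenfunctions $V$ with eigenvalues $-\ii\mu\zeta_\mu$, where $\zeta_\mu\to\zeta:=\Lambda-c$ as $\mu\to0$. Write $\mathbf V=\alpha\bU'+\ii\mu\bW$ with $W\perp U'$, and normalize so that $|\alpha|+\|W\|_{\mathcal X^{\sigma-1}}=1$. Since $L^\vep_0U'=0$, the eigenvalue equation bounds $L^\vep_\xi W$ in $\mathcal X^{\sigma-1}$. By \eqref{ell} and compactness, $(\alpha,\bW)$ has a nonzero limit along a sequence $\mu\to0$.

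The vector $\bS=\cA_\mu\bW+\alpha(\cA_1+\ii\mu\cA_2)\bU'$ has zero $\psi$-component. Its $U$-component $S$ satisfies
\begin{equation}\label{S}
(k\p_x+\ii\mu)S=\zeta_\mu B^{-1}(\alpha U'+\ii\mu W).
\end{equation}
In the limit this gives $S=\dot cB^{-1}U+\dot R$, with $\dot c=\zeta\alpha/k$ and a constant $\dot R$. By \eqref{dk}, this is the linearization of \eqref{prof} with $\dot k=\alpha$. The odd part of $W$ vanishes because $W\perp U'$. So the limit is the derivative of the wave family in a nonzero complex direction $(\dot k,\dot A,\dot{\bar U})$. Dots now denote derivatives in this direction.

We have $k\dot c=\zeta\dot k$. The mean of \eqref{S}, divided by $\ii\mu$, gives
\[
\dot cB^{-1}\bar U+\dot R=\zeta B^{-1}\dot{\bar U}.
\]
Next, by $\cA_0\bU'=0$ and \eqref{dk},
\[
(\ii\mu)^{-1}\ang{U',S}\longrightarrow\ang{\bU',\cA_1\bW}+\alpha\ang{\bU',\cA_2\bU'}=-(\p_k\cH)^{\textstyle\cdot}.
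\]
Pair \eqref{S} with $U-\bar U$, integrate by parts and divide by $\ii\mu$. The limit is $k(\p_k\cH)^{\textstyle\cdot}+2P\dot c=\zeta\dot P$, that is,
\[
(\p_k\cH)^{\textstyle\cdot}+A\dot c=\zeta\dot A .
\]
By \eqref{dH}, these three relations are $\dot H_A=\Lambda\dot k$, $\dot H_{\bar U}=\Lambda B^{-1}\dot{\bar U}$ and $\dot H_k=\Lambda\dot A$.
\end{proof}

\section{Expansion of the discriminant and proof of Theorem \ref{main}}
By \eqref{dH} and Proposition \ref{speed},
\[
H=\frac{gh^2}2+\frac12\int_0^h(\bar u+\gamma y)^2dy+(\bar u+c_0)kA+\frac{Kn}2(kA)^2+\frac{K^2w}{3c_0}(kA)^3+O(A^4).
\]
Here $c_0,K,n,w$ are functions of $(k,h)$ at fixed $g,\gamma$.

Let dots denote derivatives along the straight line with direction $(k\ell,\alpha/k,d,v-\gamma d)$, where $\ell,\alpha,d,v$ are free for now. At $\bar u=0$, the Hessian of $H-\Lambda\cP$ is the quadratic form
\begin{equation}\label{form}
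n\alpha^2+2(\nu-\Lambda)\alpha\ell+2\alpha(\beta d+v)+hv^2-2\Lambda dv+(g+\gamma\Lambda)d^2+2P\mathcal G+O(P^2).
\end{equation}
Here $\beta=\p_hc_0-\gamma=(r^2-\tau)/E$, and $2k\mathcal G$ is the Hessian of $H_A$ at $A=0$. For $\alpha=1$,
\[
\mathcal G=w+(Kn)^{\textstyle\cdot}+2n\ell+\tfrac12\ddot c_0+\ell(\dot c_0+v-\gamma d).
\]
With $z=d+h\ell$ and $m=\ell-\rho z$, the definition of $K$ and the dispersion relation give
\begin{gather*}
\dot K=m,\qquad \ddot K=2\rho(z^2-\ell z-\ell d),\qquad\dot\tau=2\tau\rho z,\qquad\dot r=r(1-r)m/E,\\
\p_Kc_0=-1/E,\qquad \p_K^2c_0=2(1+2r)/E^3 .
\end{gather*}
Consequently
\begin{equation}\label{G}
\mathcal G=w+am-\frac{r^2}{E^3}m^2+\rho z\Big(b-\frac{\tau z}E\Big)+\ell(n+\beta d+v).
\end{equation}
The coefficient of $\ell^2$ is $\frac12k\Omega''=-\delta$.

We now eliminate $(d,v)$ from \eqref{form}, which \eqref{det} allows for $\Lambda$ near $\nu$. At $P=0$, $\Lambda=\nu$ and $\alpha=1$, the stationary point is $d=EY/Z$, $v=j(\nu d-1)$. The stationary value is $n+\beta d+v=\cN$. At this point the $\Lambda$-derivative of the $(d,v)$-part of \eqref{form} is $\gamma d^2-2dv=2\ell_*$, where $\ell_*=qd$ is the value of $\ell$ in \eqref{aux}.

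For these $d,v$, write $\mathcal G=g_0+g_1\ell-\delta\ell^2$, and put $\Lambda_1=\Lambda-\nu$. The reduced matrix in $(\ell,\alpha)$ is
\[
\begin{pmatrix}-2\delta P+O(P^2)&g_1P-\Lambda_1+O_2\\ g_1P-\Lambda_1+O_2&\cN+2\ell_*\Lambda_1+2g_0P+O_2\end{pmatrix},
\]
where $O_l=O((|\Lambda_1|+|P|)^l)$. With $\Lambda_2=\Lambda_1-g_1P$, minus its determinant equals
\[
\Lambda_2^2+4\delta\ell_*P\Lambda_2+2\delta\cN P+4\delta(g_0+g_1\ell_*)P^2+\cN\,O(P^2)+O_3 .
\]
By Weierstrass preparation, this is a unit times a real monic quadratic $\widetilde Q_1(\Lambda)$. Its discriminant is $-8\delta\cN P+O(P^2)$. When $\cN=0$, the coefficient of $P^2$ is
\[
16\delta^2\ell_*^2-16\delta(g_0+g_1\ell_*)=-16\delta\cD,
\]
by \eqref{G}. Treating the constant term $\cN$ of the matrix as an independent parameter, we see that in general the discriminant is
\begin{equation}\label{disc}
-8\delta P(\cN+2\cD P)+O(|\cN|P^2+P^3).
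\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The open set $\{\cN>0\}$ is nonempty: take $r=1$ and $\kappa$ large. On it, $\widetilde Q_1$ has non-real roots for small $P>0$. By Proposition \ref{whit}, the roots of the real polynomial $Q_1|_{\xi=0}$ are among them, so $Q_1|_{\xi=0}=\widetilde Q_1$. The Taylor coefficients in $P$ of both sides are analytic in $(\kappa,X)$. The identity therefore holds for all $\kappa>0$ and $X>-1$.

Thus $\Delta|_{\xi=0}$ equals \eqref{disc}. By Lemma \ref{four}, $\Delta|_{\vep=0}=4\delta^2\xi^2+O(\xi^4)$. Together with \eqref{P}, this proves \eqref{Delta}.

For small $\vep,\xi$, the function $\Delta$ is strictly increasing in $\xi^2$. It is positive at $\xi=\xi_0$ when $\vep$ is small. The sign of $\Delta|_{\xi=0}$ is that of $-\cN$, or that of $-\cD$ when $\cN=0\ne\cD$. The alternatives follow from Proposition \ref{sign}, and the formulas for $\xi_*$ and the growth rate follow from \eqref{Delta}.
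\end{proof}

\section{Analysis of the second index}
This section proves Proposition \ref{sign}. Comparing the coefficient of $\vep^2$ in \eqref{Delta} with \cite[Theorem 1.1]{FS} and \cite[Theorem 1.1]{CN} identifies the sign of $\cN$ with that of their instability criteria. We use two of their results.
\begin{itemize}
\item \cite[Proposition 1.4]{FS}: $\cN<0$ for $r\le1/3$.
\item \cite[Theorem 1.2]{CN}: there is $\kappa_0\in(1.36271,1.36272)$ such that $\cN<0$ for $\kappa<\kappa_0$. For $\kappa=\kappa_0$ there is one zero, at $r\approx1.02$. For $\kappa>\kappa_0$ there are exactly two zeros $r$, smooth in $\kappa$, and $\cN>0$ exactly between them.
\end{itemize}
In particular, $r>1/3$ and $\rho<0.231$ on the critical curve.

\subsection{Location of the critical curve}
Since $h=\int_0^1(1-\tau y^2)^{-1}dy$, both $j$ and $\theta$ are increasing concave functions of $\rho$. Their rounded values are
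\[
\begin{array}{c|cccc}
\rho&0.1&0.15&0.2&0.231\\ \hline
j&0.5217&0.5755&0.6196&0.6437\\
\theta&0.1917&0.2606&0.3228&0.3589
\end{array}
\]
Their tangents at $\kappa=1.6$ give, for $\rho\le0.231$,
\[
j\le\bar j:=0.432+0.96\rho,\qquad\theta\le\bar\theta:=0.066+1.3\rho .
\]
We put $\bar Y=1-2\rho-r^2-r\bar j\le Y$. The function $s$ is convex in $\rho$, and
\begin{equation}\label{tan}
\rho s=s-\rho\ge\max\{0,\ 0.3\rho-0.02,\ 0.5\rho-0.0506,\ 0.69\rho-0.09\}.
\end{equation}

From \eqref{n} and \eqref{aux},
\[
a=a_0+sa_1-\rho a_2,\qquad b=b_0-sn_1-3\rho n_2,
\]
where $a_l=2n_l+r(1-r)n_l'/E>0$ and $b_0=n_0-2n_1+2n_2$. So $n$ and $a$ are convex in $\rho$, while $b$ is concave and decreasing. In the formula $w=w_0+\rho w_1$ of \eqref{w}, $w_1$ is concave in $s$, because $S_2+S_5>0$ for $r\ge1/3$.

Upper bounds for $n,a$ and lower bounds for $b,w_1$ are therefore needed only at the endpoints of a $\rho$-interval. There they compare explicit rational functions of $r$. We state such one-variable inequalities without writing out the arithmetic. In particular,
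\begin{equation}\label{wb}
\begin{array}{ll}
w_0\ge1.5r-1.11,\quad w_1\ge3.8r-0.78+2.65s&(\frac13\le r\le0.6,\ s\le0.25),\\
w_1\ge3.7r-0.74+2.5s&(0.52\le r\le1,\ s\le0.301),\\
w_1\ge3.3r^2&(1\le r\le3,\ s\le0.301),\\
w_1\ge3.3r^2&(2.8\le r\le7,\ s\le0.177).
\end{array}
\end{equation}

\begin{lemma}\label{loc}
The following hold on the critical curve.
\begin{enumerate}
\item If $\rho\le0.15$, then $r<0.43$ or $r>2.8$.
\item If $\rho\ge0.15$, then $r<3$. If $\rho\ge0.2$, then $r>0.525$.
\item If $r\ge3$, then $h\ge(r+6.3)/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show $\cN>0$ at $r=0.43$ and $r=2.8$. Regarding $j$ in \eqref{N} as an independent variable, we have $\p_j\cN=-(1-rY/Z)^2\le0$. So we may replace $j$ by $\bar j$. We also replace $s$ by $1.3\rho-0.02$, and bound $Z$ below by
\[
2r+(2-\bar j)r^2\quad(r=0.43),\qquad 2\tau r+(2-\bar j)r^2-6.99\,\bar\theta\quad(r=2.8).
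\]
The first bound uses $\theta(\tau-r^2)\ge2r\rho$. The resulting minorants of $\cN$ are concave in $\rho$. At $\rho=0$ and $\rho=0.15$ they exceed $0.03$ and $0.003$ for $r=0.43$, and they exceed $1$ and $0.018$ for $r=2.8$.

(2) At $r=3$, use $Y^2/Z\ge\frac54|Y|-\frac{25}{64}Z$ and $r^2-\tau\ge8.15$. This gives
\[
\cN\le n-\big(\tfrac{23}8\big)^2j-\tfrac54(8+2\rho)+\tfrac{25}{64}(18+6\tau-8.15\,\theta).
\]
The right side is convex in $\rho$, and is below $-0.06$ at $\rho=0.15$ and $\rho=0.231$. Hence the larger zero lies in $(2.8,3)$ at $\rho=0.15$, and cannot cross $3$ afterwards.

The function $n$ is convex in each of $r,\rho$ on $[\frac13,0.525]\times[0.2,0.231]$. Its values at the corners are below $0.615<j$. So $\cN<0$ on this rectangle.

(3) Put $\tilde n=n_1/\tau-n_2$. Expanding \eqref{N} shows that $\cN=0$ is equivalent to
\begin{equation}\label{curve}
h=h_\infty(r)+\frac{\rho\mathcal R}{(3r-1)(r^2+1)},\qquad h_\infty=\frac{r^2(n_0+2E)}{(3r-1)(r^2+1)},
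\end{equation}
where
\[
\mathcal R=h(hn+3)(r^2-\tau)-(2h-1)r^2\tilde n+2hr(n_0-\tau\tilde n)+2r .
\]
For $r\ge2.8$ we have $n_2\le n_1\le n_0$, so $\tau n\le n_0$ and $0\le\tilde n\le n$. Therefore $\mathcal R\ge n\big(r^2(h-1)^2-h^2\big)>0$ for $r\ge3$, as $h>1.55$. Finally, $h_\infty\ge(r+6.3)/6$ is equivalent to
\[
0.1r^3+0.3r^2+24r^2/E-17.9r+6.3\ge0,
\]
which holds since $24r/E\ge18$.
\end{proof}

From now on $\cN=0$, so that
\begin{equation}\label{crit}
Zt^2=n-j,\qquad 2q=n+j(1-rt),\qquad q=n+ed,\qquad e:=\frac{r-1}2+\frac\rho E .
\end{equation}

\subsection{Positivity when $Y\ge0$}
If $Y\ge0$, Lemma \ref{loc} places $(r,\rho)$ in one of the rectangles
\[
\mathrm I=[\tfrac13,0.43]\times[0,0.15],\qquad \mathrm{II}=[\tfrac13,0.6]\times[0.15,0.2].
\]
On both, $Z\ge2\tau r+(2-j)r^2\ge2r$, and hence $rt\le\frac12$.

\emph{Step 1: bounds for $d$ and $z$.} Replacing $(j,\theta)$ by $(\bar j,\bar\theta)$ decreases $Y/Z$ as long as $\bar Y\geq0$. The new denominator is at most $E(0.29+1.3r)$, since the difference
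\[
0.224-0.41r-0.202r^2-\rho(1.234-2r-2.26r^2)+1.3\rho^2
\]
is positive on both rectangles. Thus
\[
d\ge d_*:=\frac{\bar Y}{0.29+1.3r},\qquad\text{and}\qquad d_*\le1.03 .
\]
Write $z=\zeta d$. By \eqref{aux} and \eqref{crit},
\[
\zeta=2+\tfrac t2(hY-r)\le\tfrac12(3+hn).
\]
On I we have $hY\ge r$, so $\zeta\ge2$. On II, minimizing over $t$ gives $\zeta\ge2-jr^2/(8Z)\ge1.975$.

We shall also use
\begin{equation}\label{abq}
a\ge1.53-2\rho,\qquad b-\frac{2\tau d_*}E\ge3.3-2.5r-1.8\rho,\qquad n+ed_*\ge0.54\ \text{ on I}.
\end{equation}
For the first inequality, use $s\ge\max(\rho,1.3\rho-0.02)$ and check $\rho=0,\frac1{15},0.2$. The left sides of the other two are concave in $\rho$. They are checked at $\rho=0,0.2$ and at $\rho=0,0.15$, respectively.

\emph{Step 2: the terms in $m$.} On I, $m=f(d)$ for the concave function $f(y)=(1-\theta)y(n+ey)-\rho y$. Since $f'(d)=j\big((1-\theta)(1-rt)-\theta\big)>0$, we get
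\[
m\ge f(d_*)\ge m_*:=(0.5-1.7\rho)d_* .
\]
On II,
\[
m=\big((j-\rho)\zeta-j\big)d\ge(0.975j-1.975\rho)d\ge m_*:=(0.43-1.11\rho)d_* .
\]
On both rectangles $0\le m\le2$, and $am-r^2m^2/E^3$ increases with $m$ in this range. Also $r^2m_*/E^3\le0.04$. Therefore
\[
am-r^2m^2/E^3\ge(1.49-2\rho)m_* .
\]

\emph{Step 3: the term in $z$.} Put $\chi=\tau z/E=\tau t\zeta$. For any $z_*\le z$,
\begin{equation}\label{loss}
\rho z\Big(b-\frac{\tau z}E\Big)\ge\rho z_*\Big(b-\frac{\tau z_*}E\Big)-Es\,(\chi-b/2)_+^2 .
\end{equation}
On II we have $n\le0.673$ and $Z\ge2r+0.11$. Then \eqref{crit} gives $\chi\le0.64<b/2$, and the last term vanishes.

On I we have $n\le\bar n:=0.889-1.46\rho$, $b\ge3.38-6.5\rho$ and $9Z\ge8-6\rho-j$. Hence
\[
\chi\le\frac\tau2(3+h\bar n)\Big(\frac{9(\bar n-j)}{8-6\rho-j}\Big)^{1/2}.
\]
The right side increases with $\kappa$, which gives the following bounds.
\[
\begin{array}{c|cccc}
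\kappa&\le1.8&[1.8,2]&[2,2.5]&[2.5,3]\\ \hline
\chi\le&1.05&1.34&1.87&2.24\\
b/2\ge&1.20&1.35&1.46&1.60\\
Es\le&&&0.11&0.04
\end{array}
\]
For $\kappa\ge3$, the last term of \eqref{loss} is at most $1.43s(0.445h-0.15)^2$, which decreases with $\kappa$. So that term is always below $0.025$, and it vanishes for $\rho\ge0.071$.

\emph{Step 4: conclusion.} Take $z_*=2d_*$ on I and $z_*=1.975\max(d_*,0)$ on II. By \eqref{tan}, \eqref{wb} and \eqref{abq},
\[
\cD\ge1.5r-1.11+\rho(3.8r-0.78)+T+Gd_*,
\]
where
\[
\begin{array}{c|c|c}
\rho&T&G\\ \hline
[0,0.071]&-0.025&0.745+\rho(3.03-5r)\\
{}[0.071,0.15]&2.65(0.3\rho-0.02)&0.745+\rho(3.03-5r)\\
{}[0.15,0.2]&2.65(0.5\rho-0.0506)&0.68+\rho(3.54-4.94r)
\end{array}
\]
In each row the lower bound is concave in $\rho$. After multiplication by $0.29+1.3r$, its endpoint values are at least
\[
\begin{array}{ll}
0.415-1.363r+1.205r^2&(\mathrm I,\ \rho=0),\\
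0.478-1.820r+1.518r^2+0.355r^3&(\mathrm I,\ \rho=0.071),\\
0.503-2.125r+1.923r^2+0.75r^3&(\mathrm I,\ \rho=0.15),\\
0.510-2.127r+1.906r^2+0.741r^3&(\mathrm{II},\ \rho=0.15),\\
0.5036-2.2792r+2.1665r^2+0.988r^3&(\mathrm{II},\ \rho=0.2).
\end{array}
\]
These convex polynomials exceed $0.001$ on the corresponding $r$-intervals. Hence $\cD>0$.

\subsection{Positivity when $Y<0$ and $r\le17$}
Now $d$ and $\ell$ are negative, and $q\ge j$. Put $\omega=\theta+\rho/q\in[\theta,2\theta]$ and $b_*=b+\tau(|d|+h|\ell|)/E$. Then $\rho z=\omega\ell$, and \eqref{D} takes the two forms
\begin{align}
\cD&=w-|\ell|\big((1-\omega)a+\omega b_*\big)-\frac{r^2}{E^3}(1-\omega)^2\ell^2\label{D1}\\
&=w-|\ell|\big((1-\omega)a+\omega b\big)-\frac{\ell^2}E\Big(\frac{r^2}{E^2}(1-\omega)^2+\tau\rho(h+1/q)^2\Big).\label{D2}
\end{align}
By Lemma \ref{loc} and $Y<0$, either $\rho\ge0.15$ and $0.52<r<3$, or $\rho\le0.15$ and $r>2.8$.

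In the first situation $\tau h\le1.48$ and
\[
Z\ge0.2+1.538r+0.997r^2\ge E(0.28+1.05r).
\]
So $|d|$ is bounded above by each of
\[
y_1=\frac{-\bar Y}{0.28+1.05r},\qquad y_2=\frac{r^2+0.644r-0.538}{0.28+1.05r}.
\]

\emph{Case 1: $\rho\ge0.15$ and $r\le1$.} We have
\begin{gather*}
q\le\tfrac12\big(n+0.644(1+ry_2/E)\big)\le0.3+0.7r,\qquad a\le0.4+1.8r,\\
b_*\le b|_{\rho=0.15}+y_2\big(0.85+1.48(0.3+0.7r)\big)/E\le3-1.7r .
\end{gather*}
Since $0.26\le\omega\le0.72$, formula \eqref{D1} gives
\[
(w-\cD)/|\ell|\le\max(0.4+1.8r,\ 2.272-0.72r)+0.07y_2\le1.5+0.8r .
\]
By \eqref{tan} and \eqref{wb},
\[
\cD\ge w_0+\rho(3.7r-0.74)+2.5(0.69\rho-0.09)-(1.5+0.8r)(0.3+0.7r)y_1 .
\]
The right side is affine in $\rho$. At $\rho=0.15$ and $\rho=0.231$ it exceeds $0.01$ for $0.52\le r\le1$.

\emph{Case 2: $\rho\ge0.15$ and $1\le r<3$.} Here
\[
|d|\le y_2\le\bar y:=1.1r-0.2,\qquad n\le\bar n:=0.76r^2+0.17r+0.16,\qquad a\le2.9r-0.7 .
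\]
By \eqref{crit}, $|\ell|\le|d|\big(\bar n-\frac{r-1}2|d|\big)$. Also $|m|\le0.74|\ell|-0.15|d|$. The resulting bounds increase with $|d|$ on $[0,\bar y]$, so
\[
|\ell|\le\bar\ell:=\bar y(0.21r^2+0.82r+0.06),\qquad|m|\le\bar m:=0.74\bar\ell-0.15\bar y .
\]
Moreover $b_*\le b|_{\rho=0.15}+(0.85\bar y+1.48\bar\ell)/E\le1.5$. Formula \eqref{D1} and the bound \eqref{wb} yield
\[
\cD\ge w_0+0.49r^2-1.5\bar\ell-(2.9r-2.2)\bar m-0.15\bar m^2\ge0.05 .
\]

In the remaining cases $r>2.8$. Set
\[
\ell_0=\frac{n_0^2}{2(r-1)},\qquad M(r)=\frac{E(w_0-a_0\ell_0)}{\ell_0^2}-\frac{r^2}{E^2}.
\]
The rational function $M$ exceeds $0.75$ on $[2.8,7]$ and decreases on $[7,\infty)$. By \eqref{crit},
\[
|\ell|\le n^2/(4e)\le\ell_0/\tau^2,\qquad 2q\ge n+j\geq n_0 .
\]
We also have $a_1\le a_0$, so that $a\le a_0/\tau$, and $b\le b_0\le-a_0/2$.

\emph{Case 3: $0.1\le\rho\le0.15$.} Lemma \ref{loc} gives $r\le5.3$. In this range $1/q\le0.32$, and
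\[
\frac{1-\theta}{\tau^3}\le1.205,\qquad\frac\theta{\tau^2}\ge0.236,\qquad\frac{(1-\theta)^2}{\tau^4}\le1.05,\qquad\frac{\rho(h+0.32)^2}{\tau^3}\le1.04 .
\]
By \eqref{D2} and \eqref{wb},
\[
\cD\ge w_0+0.33r^2-(1.205a_0+0.236b_0)\ell_0-\Big(1.05\frac{r^2}{E^2}+1.04\Big)\frac{\ell_0^2}E>1 .
\]

\emph{Case 4: $\rho\le0.1$ and $r\le17$.} Now $h\ge1+\tau$. This gives $1-\theta\le\tau^2$ and $(1-\theta)/\tau-\theta/2\le\tau^2$. By \eqref{D2},
\[
\frac{E\cD}{\ell_0^2}\ge M-\Gamma,\qquad\Gamma:=\rho\Big(\frac{(h+2/n_0)^2}{\tau^3}-\frac{Ew_1}{\ell_0^2}\Big).
\]
For $r\le7$ we have $w_1\ge0$. For $7\le r\le17$, Lemma \ref{loc} gives $s\le0.055$, and then $Ew_1/\ell_0^2\ge-2$ and $2/n_0\le0.07$. The resulting bounds for $\Gamma$ decrease with $h$. Using $\rho\le0.1$ in the first column and Lemma \ref{loc}(3) in the others, we find
\[
\begin{array}{c|ccccc}
r&[2.8,7]&[7,10]&[10,13]&[13,16]&[16,17]\\ \hline
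\Gamma\le&0.73&0.43&0.19&0.086&0.040\\
M\ge&0.75&0.45&0.24&0.089&0.045
\end{array}
\]
Thus $\cD>0$ at every critical point with $r\le17$.

\subsection{The change of sign}
Let $r\ge17$. Then $h\ge3.88$ and $\rho\le0.00172$. We rewrite \eqref{D2} as
\begin{equation}\label{D3}
\frac{E\cD}{\ell^2}=\frac{Ew}{\ell^2}-\frac{Ea}{|\ell|}-\frac{r^2}{E^2}+\omega\,\Xi,\qquad
\Xi=\frac{E(a-b)}{|\ell|}+\frac{r^2}{E^2}(2-\omega)-\tau\Big(h+\frac1q\Big).
\end{equation}
By \eqref{crit},
\[
|\ell|=\frac{n^2-p^2}{4e},\qquad p:=n-2e|d|=j(1+r|t|)>0 .
\]
Hence $|t|<n/(r^2-1)\le0.56$, and Lemma \ref{loc} gives $p\le3.4$. So $p^2/n^2\le5\cdot10^{-4}$. Since $n\ge(1+0.9\rho)n_0$, we have $n^2/(4e)\ge\ell_0$. Therefore
\[
0.9995\,\ell_0\le|\ell|\le\ell_0/\tau^2,\qquad 3.9\le E(a-b)/|\ell|\le4.1 .
\]
In this range we also have $a\ge a_0$, $Ew_0/\ell_0^2\le2$ and $Ea_0/\ell_0\le1.06$. Finally $w\le w_0$, because $S_1<\min(0,S_4)$ and $S_5<S_2$.

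\emph{Negativity for $r\ge19$.} The function $(w_0-a_0y)/y^2$ decreases on $[0.9995\ell_0,\ell_0/\tau^2]$. So the first three terms of \eqref{D3} sum to at most $M+0.003$. As $h\ge4.21$, we have $\Xi\le2$ and $\omega\le0.004$. Since $M\le M(19)<-0.032$, it follows that $\cD<0$.

\emph{Monotonicity for $17\le r\le19$.} Let $\Theta(r,h)$ be the last term in the first equation of \eqref{curve}. For $h\ge3.88$, the formula for $\mathcal R$ gives
\[
0<\mathcal R\le h^2r^2n,\qquad\p_h\log\mathcal R\le1,\qquad0\le\p_r\log\mathcal R\le0.25 .
\]
Also $d\log\rho/dh=-2\tau/(1-\theta)$. Thus $0<\Theta<0.1$, $\p_h\Theta<0$ and $|\p_r\Theta|<0.025$. Moreover $0.16\le h_\infty'\le0.17$. This part of the critical curve is therefore a single smooth graph $h(r)$, with
\[
h<4.4,\qquad0<h'<0.2,\qquad-7\cdot10^{-4}<\rho'<0 .
\]
Primes now denote derivatives along this graph.

Each of $n,e,a,a-b,w$ equals its value at $\rho=0$ times a factor $1+\rho f$. The explicit formulas give $|f|\le1.1$ and $|f'|\le0.15$. Each such factor thus has logarithmic derivative at most $0.0011$ in modulus. The logarithmic derivatives of $n$ and of $p=j(1-rY/Z)$ are at most $0.2$ in modulus, so $|(p^2/n^2)'|\le0.0004$. Hence the logarithmic derivative of $|\ell|/\ell_0$ is at most $0.0037$ in modulus.

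The derivatives of $Ew_0/\ell_0^2$ and $Ea_0/\ell_0$ are below $0.1$ in modulus. So the derivative of the first three terms of \eqref{D3} differs from $M'$ by at most
\[
2.03\,(0.0011+0.0074)+1.07\,(0.0011+0.0037)+0.003<0.026 .
\]
The same bounds give $\Xi'\le0.1$. Since $\Xi>0$, $\omega'<0$ and $\omega\le0.007$, we get $(\omega\Xi)'<0.001$. Finally, $M'\le-0.035$ on $[17,19]$. Thus $E\cD/\ell^2$ is strictly decreasing along the graph.

It is positive at $r=17$ and negative at $r=19$, so it has exactly one zero $r=1+X_\dagger$. This completes the proof of Proposition \ref{sign}. \qed

\appendix
\section{Expansion of the wave speed}\label{app}
Let $\Pi=r^2+r+1$, and define
\begin{equation}\label{w}
\begin{gathered}
w=w_0+\rho w_1,\qquad w_0=\frac34E^4-\frac32E^3-\frac32E^2+\frac{15}2E-6-\frac{13}E+\frac{28}{E^2}-\frac{16}{E^3},\\
w_1=\frac3{32E^5}\Big((1+s)(S_1-sS_2-s^2S_3)-S_4+\rho S_5\Big),
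\end{gathered}
\end{equation}
where
\begin{align*}
S_1&=82+276r+516r^2+460r^3+264r^4+84r^5+106r^6+112r^7+51r^8+6r^9-r^{10},\\
S_2&=2\Pi^2(6+18r+28r^2+14r^3+3r^4+2r^5+r^6),\qquad S_3=E^2\Pi^4,\\
S_4&=63+398r+341r^2-100r^3-18r^4-8r^6,\qquad S_5=-87+94r-27r^2-4r^3+4r^4 .
\end{align*}

\begin{prop}\label{speed}
In arbitrary units, $c=\bar u+c_0+KnP+K^2c_0^{-1}wP^2+O(P^3)$.
\end{prop}

\begin{proof}
We may take $\bar u=0$. We use conformal variables, as in the variational formulation of Constantin, Strauss and V\u arv\u aruc\u a \cite{CSV}.

Let $\tilde\eta=\eta-h$ and write $\psi=\Psi-\frac\gamma2(y-h)^2+\mathrm{const}$. Make $\cH-c\cP$ stationary in $(u,\psi)$ subject to $\ang u=0$. Then $\Psi$ is harmonic, is constant on the bed, has a periodic conjugate, and equals $c\tilde\eta+\frac\gamma2\tilde\eta^2$ on the surface. Up to its value at the flat state, the functional becomes
\[
F=\Big\langle\frac{g+c\gamma}2\tilde\eta^2+\frac{\gamma^2}6\tilde\eta^3-\frac12\int_0^\eta|\nabla\Psi|^2dy\Big\rangle .
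\]

Map a strip of depth $h-\mathfrak b$ conformally onto the fluid, preserving the period. Let $\mathcal K$ be the multiplier with values $K_l=lk\coth\big(lk(h-\mathfrak b)\big)$ for $l\geq1$, and $K_0=0$. On the surface, $\tilde\eta=f-\mathfrak b$ with $f$ of mean zero in the conformal variable, and the derivative of $x$ is $1+\mathcal Kf$. The constraint on the mean depth is $\mathfrak b=\ang{f\mathcal Kf}$. Conformal invariance of the Dirichlet integral gives
\begin{align*}
F={}&\frac g2\big(\ang{f^2+f^2\mathcal Kf}-\mathfrak b^2\big)+\frac{c\gamma}2\big(\ang{f^2}+\mathfrak b^2\big)-\frac{c^2}2\mathfrak b\\
&+\gamma^2\Big(\frac16\ang{f^3+f^3\mathcal Kf}-\frac18\ang{f^2\mathcal Kf^2}-\frac{\mathfrak b}2\ang{f^2}-\frac{\mathfrak b^3}6\Big).
\end{align*}

Let the Fourier coefficients of $f$ be $f_{\pm1}=T^{1/2}$, $f_{\pm2}=Tp_2$ and $f_{\pm3}=T^{3/2}p_3$. Higher modes contribute $O(T^4)$. With $D_l=g+c\gamma-c^2K_l$, we obtain $F=TD_1+T^2G_2+T^3G_3+O(T^4)$, where
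\begin{align*}
G_2={}&D_2p_2^2+\big(g(2K_1+K_2)+\gamma^2\big)p_2+2(c\gamma-g)K_1^2-\gamma^2\big(K_1+\tfrac14K_2\big),\\
G_3={}&D_3p_3^2+2\big(g(K_1+K_2+K_3)+\gamma^2\big)p_2p_3+\gamma^2\big(K_1-K_2+\tfrac13K_3\big)p_3\\
&+\big(4(c\gamma-g)K_1K_2-\gamma^2(K_1+K_3)\big)p_2^2-\tfrac43\gamma^2K_1^3 .
\end{align*}
To this order, $p_2$ may be taken stationary for $G_2$, and then $p_3$ stationary for $G_3$.

Next expand the $K_l$ about the depth $h$, with primes denoting depth derivatives. Since
\[
\mathfrak b=2K_1T+(2K_2p_2^2-4K_1K_1')T^2+O(T^3),
\]
we get $F=TD_1+T^2F_2+T^3F_3+O(T^4)$, now with coefficients at depth $h$:
\[
F_2=G_2+2c^2K_1K_1',\qquad F_3=G_3-2K_1G_2'+c^2K_1'(2K_2p_2^2-4K_1K_1')-2c^2K_1^2K_1'' .
\]
The quantity $H-H|_{A=0}$ is the stationary value of $cP+F$ in $(c,T)$. In the units $c_0=K=1$ we have $D_1=-E(c-1)-(c-1)^2$, so this value is
\begin{equation}\label{val}
P+\frac{F_2}{E^2}P^2+\frac{E^2F_3+2EF_2\,\p_cF_2-4F_2^2}{E^5}P^3+O(P^4),
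\end{equation}
with coefficients evaluated at $c=1$. There
\[
K_2=1+\tau,\quad K_3=\frac{3+9\tau}{3+\tau},\quad K_1'=-\rho,\quad K_1''=2\rho,\quad K_2'=-\rho^2,\quad p_2=\frac{\Pi+r\tau}{2\tau}.
\]
Consequently
\begin{gather*}
F_2=\tfrac12E^2n,\qquad\p_cF_2=2(1-r)-4\rho-(E+2\tau)p_2^2,\\
F_3=G_3+\rho\Big(4-16r-4\rho-4p_2^2+2r(2+\rho)p_2-(1-r)^2\big(2+\tfrac\rho2\big)\Big).
\end{gather*}
On substitution, the poles at $\tau=-3$ cancel, and the coefficient of $P^3$ in \eqref{val} is $w/3$ with $w$ as in \eqref{w}. Since $c=\p_PH$, the proposition follows by scaling.
\end{proof}

\begin{rmk}
At the irrotational critical depth, $n=1.0779$ and $w=2.3918$. The same values result from Fenton's fifth-order coefficients \cite{Fe}. At $r=\rho=0$, the formulas give $n=3/2$ and $w=-7/4$, in agreement with the exact zero-gravity waves of Hur and Wheeler \cite{HW}. A fifth-order Stokes expansion on a linear shear current, in other variables, is given in \cite{Fifth}.
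\end{rmk}

\end{document}
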